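# A short proof that the covariogram determines three-dimensional convex polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi proved that a three-dimensional convex polytope is determined by its covariogram among all convex bodies, up to translation and reflection. We give a short proof that uses only classical textbook results. In every dimension $n$, we show that a polytope not determined by its covariogram is the Minkowski sum of two polytopes of dimension at most $n-2$. This is impossible for $n\le 3$. For $n=4$ it shows that Bianchi's product examples are the only counterexamples among polytopes.

## 1. Introduction

A *convex body* is a compact convex set $K\subset\mathbb R^n$ with non-empty interior. Its *covariogram* is
$$g_K(x)=\operatorname{vol}_n\big(K\cap(K+x)\big).$$
It does not change when $K$ is translated or replaced by $-K$. Matheron asked whether these are the only ambiguities. We give a new proof of the following theorem.

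**Theorem 1** (Bianchi [3]). *Let $P\subset\mathbb R^3$ be a convex polytope with non-empty interior, and let $K\subset\mathbb R^3$ be a convex body with $g_K=g_P$. Then $K$ is a translate of $P$ or of $-P$.*

### Previous results

In the plane, Nagel [10] proved uniqueness for polygons, and Averkov and Bianchi [1] proved it for all convex bodies. For $n\ge 3$, Goodey, Schneider and Weil [6] proved it for simplicial polytopes $P$ such that $P$ and $-P$ are in general relative position. For $n\ge4$ uniqueness fails: Bianchi [2] observed that $M\times N$ and $M\times(-N)$ form a counterexample whenever neither $M$ nor $N$ is centrally symmetric.

We know of two earlier proofs of Theorem 1.

* Bianchi's proof [3] first recovers each face and its support cone, up to a reflection that may depend on the face. This uses the planar theorem, the classification of pairs of polygons with equal cross covariograms [4], and a uniqueness theorem for pairs of cones. A long topological and geometric analysis of the two boundaries then shows that the reflections can be chosen consistently.

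* Liu, Lu, Sun and Yang [9] recently proved the stronger result that every convex body in $\mathbb R^3$ is determined. They factor the Fourier–Laplace transforms using entire functions on $\mathbb C^n$ with prescribed divisors and growth. From the factors they construct $L^2$ vector fields. Weak limits of these fields in boundary layers are used to compare the odd parts of the surface area measures, so that Minkowski's uniqueness theorem applies.

### What is new

We deduce Theorem 1 from the following statement, which to our knowledge is new.

**Theorem 2.** *Let $n\ge2$, let $P\subset\mathbb R^n$ be a convex polytope with non-empty interior, and let $Q\subset\mathbb R^n$ be a convex body with $g_Q=g_P$. Suppose that $Q$ is a translate of neither $P$ nor $-P$. Then there are convex polytopes $M,N$ and a vector $x_0$ such that*
$$P=M+N,\qquad Q=M+(-N)+x_0,\qquad \dim M\le n-2,\qquad \dim N\le n-2 .$$

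The conclusion forces $n\le 2n-4$, that is, $n\ge4$. So **Theorem 2 implies Theorem 1**, and also Nagel's theorem.

The new idea is Lemma 5. If $P$ has a facet of larger area than the opposite face, then along the normal direction the Laplace transform of $P$ has all but finitely many zeros in one half-plane. If the inequality is reversed for $Q$, then its zeros lie in the other half-plane. A common factor of the two transforms therefore has only finitely many zeros in that direction, and this makes its Newton polytope flat.

The proof needs no planar result, no case analysis of faces, no topology of the boundary and no vector fields. It does not cover the non-polytopal bodies treated in [9].

### Borrowed ideas

Factoring in a group ring is the method of Rosenblatt and Seymour [12] for finite homometric sets. Treating exponential sums as polynomials in order to factor them goes back to Ritt [11]. Bianchi [5] used the asymptotics of zeros of the transform in the covariogram problem for smooth bodies. The outer frame of our proof, factorization combined with Minkowski's theorem, is also that of [9]. The fact recorded in Lemma 4(a) also follows from [3, Section 4]. No result of these papers is used in the proof of Theorem 2.

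## 2. Notation and classical facts

Throughout, $n\ge2$. A *polytope* is the convex hull of a non-empty finite subset of $\mathbb R^n$, and an *$n$-polytope* is one with non-empty interior. The support function of $K$ is $h_K(u)=\max_{x\in K}u\cdot x$. For an $n$-polytope $P$ and a unit vector $u$, put
$$P_u=\{x\in P: u\cdot x=h_P(u)\},\qquad a_P(u)=\operatorname{vol}_{n-1}(P_u).$$
Thus $a_P(u)=0$ unless $P_u$ is a facet.

We use three classical theorems.

* **Minkowski** (see [13, Theorem 8.1.1]). Two $n$-polytopes with $a_P=a_Q$ are translates. We also use the elementary relation $\sum_u a_P(u)\,u=0$.
* **Hadamard** (see [8, Lecture 4]). An entire function $\varphi$ of one variable that satisfies $|\varphi(t)|\le Ce^{C|t|}$ and has finitely many zeros has the form $q(t)e^{ct}$, with $q$ a polynomial and $c\in\mathbb C$.
* **Gauss.** The ring $\mathbb C[z_1,\dots,z_n,X_1^{\pm1},\dots,X_r^{\pm1}]$ is a unique factorization domain.

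We also use the standard fact that distinct exponentials $e^{v\cdot z}$ are linearly independent over the polynomials in $z$.

For a $k$-dimensional polytope $G$, let
$$F_G(z)=\int_G e^{z\cdot x}\,d\mathcal H^k(x),\qquad z\in\mathbb C^n,$$
where $z\cdot x=\sum z_jx_j$ and $\mathcal H^k$ is $k$-dimensional Hausdorff measure. If $k\ge1$ and $w\in\mathbb R^n$ is parallel to $G$, the divergence theorem in the affine hull of $G$ gives
$$(w\cdot z)\,F_G(z)=\sum_{H\text{ facet of }G}(w\cdot\nu_H)\,F_H(z).\tag{1}$$
Here $\nu_H$ is the outer unit normal of $H$ within that affine hull.

For an $n$-polytope $P$ we have $g_P=1_P*1_{-P}$, so
$$\int_{\mathbb R^n} g_P(x)\,e^{z\cdot x}\,dx=F_P(z)\,F_P(-z).\tag{2}$$
In particular, $g_P$ determines $|F_P(i\xi)|$ for $\xi\in\mathbb R^n$.

Let $\mathcal E$ be the ring of *exponential polynomials*
$$f(z)=\sum_{v\in V}p_v(z)\,e^{v\cdot z},$$
where $V\subset\mathbb R^n$ is finite and the $p_v$ are non-zero complex polynomials. This representation is unique. The elements of $V$ are the *exponents* of $f$. For $f\neq0$, the *Newton polytope* of $f$ is $\operatorname{Newt}(f)=\operatorname{conv}V$.

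## 3. Three lemmas

The first lemma is well known.

**Lemma 3.**

(a) *For non-zero $f_1,f_2\in\mathcal E$ we have $\operatorname{Newt}(f_1f_2)=\operatorname{Newt}(f_1)+\operatorname{Newt}(f_2)$.*

(b) *For every $n$-polytope $P$ there is a non-zero polynomial $D$ with $DF_P\in\mathcal E$. For every such $D$ we have $\operatorname{Newt}(DF_P)=P$.*

*Proof.* The existence of $D$ follows from (1) by induction on the dimension, starting from $F_{\{v\}}(z)=e^{v\cdot z}$.

Let $0\ne f\in\mathcal E$. For almost every $u\in\mathbb R^n$, the numbers $u\cdot v$ with $v\in V$ are distinct and all $p_v(u)$ are non-zero. A single term of $f(tu)$ then dominates as $t\to+\infty$, so
$$h_{\operatorname{Newt}(f)}(u)=\lim_{t\to+\infty}t^{-1}\log|f(tu)|.$$
Support functions are continuous, so this gives (a). It also gives the rest of (b), because $t^{-1}\log F_P(tu)\to h_P(u)$, and $t^{-1}\log|D(tu)|\to0$ when $D(u)\neq0$. ∎

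**Lemma 4.** *Let $P$ be an $n$-polytope and $u$ a unit vector.*

(a) *The covariogram $g_P$ determines the unordered pair $\{a_P(u),a_P(-u)\}$.*

(b) *Suppose $a_P(u)>a_P(-u)$. Then for every $y\in\mathbb R^n$ sufficiently close to $0$, the entire function $t\mapsto F_P(y+tu)$ has only finitely many zeros with $\operatorname{Re}t\ge0$.*

*Proof.* Put $h=h_P(u)$, and let $b=h_P(u)+h_P(-u)>0$ be the width of $P$ in direction $u$. Fix $y\in\mathbb R^n$, write $z=y+tu$, and let $|t|\to\infty$ in the half-plane $\operatorname{Re}t\ge0$.

For every face $H$ of $P$ we have $|e^{-ht}F_H(z)|\le F_H(y)=O(1)$. Let $G$ be a facet of $P$ whose normal is not $\pm u$. There is a vector $w$ parallel to $G$ with $w\cdot u=1$. Then $w\cdot z=t+w\cdot y$, and (1) gives $e^{-ht}F_G(z)=O(1/|t|)$.

Now apply (1) to $P$ itself with $w=u$. Only facets with normal $\pm u$ contribute to the main term, and we obtain
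$$(t+u\cdot y)\,e^{-ht}F_P(y+tu)=m_+(y)-m_-(y)\,e^{-bt}+O(1/|t|),\tag{3}$$
where
$$m_\pm(y)=\int_{P_{\pm u}}e^{y\cdot x}\,d\mathcal H^{n-1}(x)\ge0 .$$
The functions $m_\pm$ are continuous, and $m_\pm(0)=a_P(\pm u)$.

(a) Take $y=0$ and $t=is$ in (3), with $s\to+\infty$. This gives
$$\limsup s\,|F_P(isu)|=a_P(u)+a_P(-u),\qquad \liminf s\,|F_P(isu)|=|a_P(u)-a_P(-u)|.$$
By (2), both quantities are determined by $g_P$.

(b) For $y$ near $0$ we have $m_+(y)>m_-(y)$. Since $|e^{-bt}|\le1$ in the half-plane, the right side of (3) is non-zero there for all large $|t|$. A non-zero entire function has finitely many zeros in a bounded set, so (b) follows. ∎

**Lemma 5** (common factors are flat). *Let $P,Q$ be $n$-polytopes with $g_P=g_Q$ that are not translates of each other. Let $D$ be a non-zero polynomial with $DF_P,DF_Q\in\mathcal E$. If $A\in\mathcal E$ divides both $DF_P$ and $DF_Q$ in $\mathcal E$, then*
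$$\dim\operatorname{Newt}(A)\le n-2 .$$

*Proof.* Put $\delta=a_P-a_Q$ and $U=\{u:\delta(u)>0\}$, a finite set of unit vectors. By Lemma 4(a), $\delta$ is odd. By Minkowski's theorem it is not identically zero. Hence $U$ is non-empty and contains no antipodal pair. Moreover,
$$2\sum_{u\in U}\delta(u)\,u=\sum_u a_P(u)\,u-\sum_u a_Q(u)\,u=0,$$
so $U$ has more than one element. Thus $U$ contains two linearly independent vectors. It therefore suffices to show, for each $u\in U$, that $u\cdot v$ has the same value for all exponents $v$ of $A$.

Fix $u\in U$. Since $a_P(u)>a_Q(u)$, Lemma 4(a) forces
$$a_P(u)=a_Q(-u)\;>\;a_Q(u)=a_P(-u).$$
So Lemma 4(b) applies to $(P,u)$ and to $(Q,-u)$. For every real $y$ near $0$, the function $F_P(y+tu)$ has finitely many zeros with $\operatorname{Re}t\ge0$, and $F_Q(y+tu)$ has finitely many zeros with $\operatorname{Re}t\le0$. Hence these two functions of $t$ have only finitely many common zeros in $\mathbb C$.

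Write $A=\sum_{\lambda\in\Lambda}A_\lambda$, where $A_\lambda\ne0$ collects the terms of $A$ whose exponents satisfy $u\cdot v=\lambda$. A non-zero entire function cannot vanish on a non-empty open subset of $\mathbb R^n$. So we may choose $y$ as above with $D(y)\prod_\lambda A_\lambda(y)\ne0$. Then
$$A(y+tu)=\sum_{\lambda\in\Lambda}q_\lambda(t)\,e^{\lambda t},\tag{4}$$
where each $q_\lambda$ is a polynomial with $q_\lambda(0)=A_\lambda(y)\neq0$.

Every zero of (4) is either a zero of the non-zero polynomial $t\mapsto D(y+tu)$, or a common zero of $F_P(y+tu)$ and $F_Q(y+tu)$. So (4) has finitely many zeros. By Hadamard's theorem it equals $q(t)e^{ct}$. By linear independence of exponentials, $\Lambda$ has exactly one element, as required. ∎

## 4. Proof of Theorems 2 and 1

Let $P$ and $Q$ be as in Theorem 2.

**Step 1: $Q$ is a polytope.** The support of $g_Q$ is $Q+(-Q)$, and likewise for $P$. Hence
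$$h_Q+h_{-Q}=h_{P+(-P)}.$$
The right side is linear on each of finitely many polyhedral convex cones covering $\mathbb R^n$. Both terms on the left are convex, so $h_Q$ is linear on each of these cones too. Therefore $Q$ is defined by the finitely many inequalities $u\cdot x\le h_Q(u)$, where $u$ runs over generators of the cones.

**Step 2: factorization.** Write $f^*(z)=f(-z)$. By Lemma 3(b), there is a non-zero polynomial $D$ such that $f_P=DF_P$ and $f_Q=DF_Q$ both lie in $\mathcal E$. Replacing $D$ by $DD^*$, we may assume $D^*=D$. Then $f_Q^*=DF_{-Q}$, and (2) gives
$$f_P\,f_P^*=f_Q\,f_Q^*.\tag{5}$$

The exponents of $f_P$ and $f_Q$ generate a subgroup $\Gamma$ of $\mathbb R^n$. It is finitely generated and torsion-free, so it has a $\mathbb Z$-basis $\gamma_1,\dots,\gamma_r$. Let $R\subset\mathcal E$ be the subring of elements whose exponents lie in $\Gamma$. The map $f\mapsto f^*$ is an automorphism of $R$. By linear independence of exponentials, the substitution $X_j=e^{\gamma_j\cdot z}$ identifies $R$ with $\mathbb C[z_1,\dots,z_n,X_1^{\pm1},\dots,X_r^{\pm1}]$. So $R$ has unique factorization.

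Let $A$ be a greatest common divisor of $f_P$ and $f_Q$ in $R$. Write $f_P=AB$ and $f_Q=AC$, with $B$ and $C$ coprime. By (5), $BB^*=CC^*$. Coprimality gives $C\mid B^*$ and $B\mid C^*$, and the second relation means $B^*\mid C$. Hence $C=\varepsilon B^*$ for a unit $\varepsilon$ of $R$, which has the form $c\,e^{x_0\cdot z}$. Thus
$$DF_P=AB,\qquad DF_Q=\varepsilon AB^*,\qquad DF_{-Q}=\varepsilon^*A^*B.\tag{6}$$

**Step 3: dimensions.** Put $M=\operatorname{Newt}(A)$ and $N=\operatorname{Newt}(B)$. By (6) and Lemma 3,
$$P=M+N,\qquad Q=M+(-N)+x_0 .$$
Both $Q$ and $-Q$ have covariogram $g_P$, and neither is a translate of $P$. Lemma 5, applied to $P$, $Q$ and the common factor $A$, gives $\dim M\le n-2$. Applied to $P$, $-Q$ and the common factor $B$, it gives $\dim N\le n-2$. This proves Theorem 2.

For $n=3$, the polytope $P=M+N$ would have dimension at most $2$. So no such $Q$ exists, and Theorem 1 follows. ∎

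## 5. Two consequences in higher dimensions

Call an $n$-polytope $P$ *determined* if every convex body with covariogram $g_P$ is a translate of $P$ or $-P$. Bianchi [3] proposed that for $n\ge4$ the problem should be posed for polytopes that are not direct sums. Theorem 2 answers this for $n=4$.

**Corollary 6.** *A $4$-polytope fails to be determined if and only if it is the Minkowski sum of two polygons that lie in complementary planes, neither of which is centrally symmetric.*

*Proof.* Such sums are affine images of the examples in [2], so they are not determined. Conversely, suppose $P$ is not determined, and take $Q,M,N$ as in Theorem 2. Since $\dim(M+N)=4$ and $\dim M,\dim N\le2$, the summands are polygons in complementary planes. If $N$ were centrally symmetric, $Q$ would be a translate of $P$. If $M$ were, $Q$ would be a translate of $-P$. ∎

A polytope $P$ is *Minkowski indecomposable* if all its Minkowski summands have the form $\lambda P+x$ with $\lambda\ge0$. The next corollary removes the general position hypothesis from the result of [6].

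**Corollary 7.** *Every Minkowski indecomposable $n$-polytope is determined. In particular, every simplicial $n$-polytope with $n\ge3$ is determined.*

*Proof.* Otherwise the summands $M$ and $N$ in Theorem 2 would have the form $\lambda P+x$ and dimension less than $n$. Both would then be points, which contradicts $P=M+N$. The second assertion follows from the classical fact that a polytope whose two-dimensional faces are all triangles is Minkowski indecomposable [7, Section 15.1]. ∎

For $n\ge5$, we do not know whether the sum in Theorem 2 can always be chosen to be direct.
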